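\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[General Inverse $\sigma_k$ Equations with Variable Coefficients]{On the Solvability of General Inverse $\sigma_k$ Equations with Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study general inverse $\sigma_k$ equations, and their analogues of lower degree, on compact Hermitian manifolds, allowing every coefficient to be a function. If the root functions of the equation are Lipschitz and quasi-plurisubharmonic, then a smooth solution exists exactly when there is a $C$-subsolution and a certain slope vanishes. This contains the constant coefficient theorems of Lin and of Fang--Ma. The hypothesis on the roots is automatic in degree at most three, and it holds in every degree when the roots are $C^{1,1}$. The last exponent is optimal: for each $a<1$ we construct an equation with smooth coefficients and $C^{1,a}$ roots which has a $C$-subsolution and slope zero, but no smooth solution.
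\end{abstract}
\maketitle

\section{Introduction}

Fix a compact connected complex manifold $M$ of dimension $n$, a Hermitian form $\omega$, and a smooth real $(1,1)$-form $\chi$. Neither form is assumed closed. Write $\chi_u=\chi+\ddb u$. Given $2\le d\le n$ and smooth real functions $a_0,\dots,a_{d-1}$, put $a_d=1$ and consider
\begin{equation}\label{main}
P(\chi_u):=\sum_{k=0}^d a_k(z)\,\chi_u^k\wedge\omega^{n-k}=0 .
\end{equation}
For $d=n$ this is the \emph{general inverse $\sigma_k$ equation} of Lin \cite{Lin}. Its special cases include the complex Monge--Amp\`ere equation \cite{Yau}, the J-equation \cite{SW}, the inverse $\sigma_k$ equations \cite{FLM}, and the deformed Hermitian--Yang--Mills equation \cite{CJY}. The complex Hessian equations \cite{HMW,DK} and their quotients \cite{Sz} occur for $d<n$.

Lin \cite{LinC} identified the algebraic condition common to these examples, strict $\Upsilon$-stability. In \cite{Lin} he asked whether a $C$-subsolution, in the sense of Guan \cite{Guan} and Sz\'ekelyhidi \cite{Sz}, makes such an equation solvable. He proved that it does when $d=n$, both forms are closed, $a_1,\dots,a_{n-1}$ are constants, and the integrability condition holds. Fang--Ma \cite{FMS} extended this to all degrees by means of their ideal G\aa rding polynomials \cite{FMI}, again for K\"ahler $\omega$ and with only $a_0$ variable. In that setting, numerical criteria are due to Chen--Nie--Xu \cite{CNX} and Fu--Li--Zhang--Zhang \cite{FLZZ}, and semistable classes of positive mass are treated in \cite{FLZZ2}.

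Variable coefficients have been studied under sign conditions, in the equations of Krylov type \cite{Kr,GZ,Ch,TX}. In other directions, Fang--Ma \cite{FMF} allow closed forms as coefficients, subject to positivity conditions, and Delloque \cite{De} considers non-spectral equations on Riemannian manifolds. Here we take up Lin's question with all coefficients variable and with no sign conditions. The answer turns out to depend on the regularity of the roots of the equation.

\medskip
Let $\lambda=\lambda(\chi_u)$ be the eigenvalues of $\omega^{-1}\chi_u$. Then $P(\chi_u)=F(\lambda)\omega^n$, where
\[
F(\lambda)=\sum_{k=0}^d a_k\binom nk^{-1}\sigma_k(\lambda)
\quad\text{is the polarization of}\quad f(y)=\sum_{k=0}^d a_ky^k .
\]

\begin{defi}[Lin \cite{LinC}]
The polynomial $f$ is \emph{right-Noetherian} if each $f^{(l)}$, $0\le l<d$, has a real root, and the largest real roots $x_l$ of the $f^{(l)}$ satisfy $x_0\ge x_1\ge\dots\ge x_{d-1}$. It is \emph{strictly} right-Noetherian if also $x_0>x_1$.
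\end{defi}

For $d=n$, the strict condition is equivalent to strict $\Upsilon$-stability \cite[Theorem 2.2]{Lin}. We always assume that $f$ is right-Noetherian at each point of $M$. This defines the \emph{root functions} $x=(x_0,\dots,x_{d-1})$ on $M$. Set
\begin{align*}
\Gamma_x&=\{\lambda\in\R^n: F(\lambda+v)>0\text{ for all }v\in[0,\infty)^n\},\\
\Upsilon_x&=\{\lambda\in\R^n:\text{for each }i,\ \lambda+Re_i\in\Gamma_x\text{ for some }R>0\}.
\end{align*}
The set $\Gamma_x$ is the elliptic component of $\{F>0\}$, and $\Upsilon_x$ is Lin's $\Upsilon_1$-cone.

\begin{defi}
A smooth function $u$ is a \emph{solution}, a \emph{subsolution}, a \emph{strict subsolution}, or a \emph{$C$-subsolution} if at every point $\lambda(\chi_u)$ lies in $\partial\Gamma_x$, $\overline{\Gamma_x}$, $\Gamma_x$, or $\Upsilon_x$, respectively. It is a \emph{supersolution} if $\lambda(\chi_u)\notin\Gamma_x$ everywhere. The \emph{slope} is
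\[
\beta=\sup\{t\in\R:\ \chi-t\omega\text{ admits a strict subsolution}\}.
\]
\end{defi}

With variable coefficients, $\int_MP(\chi_u)$ depends on $u$, and the condition $\beta=0$ takes over the role of the integrability condition. The number $\beta$ is modelled on the sup-slope of Guo--Song \cite{GS}.

The root functions are continuous but in general not differentiable. However, $x_l$ is smooth on the open set $U_l=\{x_l>x_{l+1}\}$, where it is a simple root. We put $U_{d-1}=M$. Our hypothesis is that, for some constant $K$,
\begin{equation}\label{R}
|\partial x_l|\le K\quad\text{and}\quad\ddb x_l\ge-K\omega\quad\text{on }U_l,\qquad 1\le l\le d-2. \tag{R}
\end{equation}

\begin{rmk}
Condition \eqref{R} holds in each of the following cases.
\begin{enumerate}
\item The root functions are $C^{1,1}$, or merely Lipschitz and quasi-plurisubharmonic. Any smooth functions $x_0\ge\dots\ge x_{d-1}$ are the root functions of an equation with smooth coefficients, so the roots may merge and separate freely.
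\item Each $U_l$ is $M$ or empty. This covers every smooth family inside one of Lin's strata, such as the generic stratum $x_0>\dots>x_{d-1}$. It also covers the case of constant $a_1,\dots,a_{d-1}$.
\item $d\le3$. For $d=3$ we have $x_1=x_2+\sqrt c$ with $x_2$ and $c\ge0$ smooth. Locally a nonnegative $C^{3,1}$ function is a finite sum $\sum g_j^2$ with $g_j\in C^{1,1}$ (Fefferman--Phong \cite{FP}, see \cite{PG}). Hence $\sqrt c=\max_{|e|=1}\sum e_jg_j$ is Lipschitz and semiconvex.
\end{enumerate}
\end{rmk}

\begin{thm}\label{A}
Assume \eqref{R}, and let $\psi>0$ be smooth. If a strict subsolution exists, then there are a strict subsolution $u$ and a constant $b$ with $P(\chi_u)=e^b\psi\,\omega^n$. The constant $b$ is unique, and $u$ is unique up to an additive constant.
\end{thm}

\begin{thm}[Solvability]\label{B}
Let $f$ be strictly right-Noetherian at every point and satisfy \eqref{R}. The following are equivalent.
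\begin{enumerate}
\item Equation \eqref{main} has a smooth solution.
\item There is a $C$-subsolution, and $\beta=0$.
\item There are a $C$-subsolution, a subsolution, and a supersolution.
\end{enumerate}
The solution is unique up to an additive constant.
\end{thm}

When an integrability condition makes sense, it can be used in place of the slope.

\begin{cor}\label{C}
In Theorem \ref{B}, suppose also that $M$ admits a K\"ahler metric, $d\chi=0$, and $\partial\bar\partial(a_k\omega^{n-k})=0$ for $1\le k\le d$. Then \eqref{main} has a solution if and only if there is a $C$-subsolution and $\int_MP(\chi)=0$.
\end{cor}

For K\"ahler $\omega$ and constant $a_1,\dots,a_{d-1}$, this is \cite[Theorem 1.4]{Lin} and \cite[Theorem 1.1]{FMS}. We use neither result in the proof.

Lin \cite{Lin} also asked whether solutions can be defined, and how regular they are, when the stability is not strict. Our second order estimate does not depend on the gap $x_0-x_1$, which gives the following answer.

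\begin{thm}\label{D}
Allow $x_0=x_1$, and assume that the inequalities in \eqref{R} hold for $0\le l\le d-2$. If there is a $C$-subsolution and $\beta=0$, then there is a function $u$ with $\ddb u\in L^\infty$ and $\lambda(\chi_u)\in\partial\Gamma_x$ almost everywhere.
\end{thm}

One might expect \eqref{R} to be an artifact of the method, since the coefficients are smooth and the equation in Theorem \ref{B} is nondegenerate. In fact the answer to Lin's question is negative without it.

\begin{thm}\label{E}
Let $0<a<1$. There is an integer $m$ such that for every large $p$, with $n=p+m$, the manifold $\mathbb P^p\times\mathbb P^m$ carries a K\"ahler form $\omega=\chi$ and smooth functions $c\ge0$, $\psi>0$ with the following properties.
\begin{enumerate}
\item The polynomial $y^n-\binom np c\,y^p$ is right-Noetherian with $C^{1,a}$ root functions, and $0$ is a strict subsolution for it.
\item For no constant $b$ does any smooth function $u$ satisfy
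\begin{equation}\label{cex}
\chi_u^n=\binom np c\,\chi_u^p\wedge\omega^m+e^b\psi\,\omega^n .
\end{equation}
\item Equation \eqref{cex} is strictly $\Upsilon$-stable and has a $C$-subsolution for every $b$. Its slope vanishes for some $b$.
\end{enumerate}
\end{thm}

Thus Theorems \ref{A} and \ref{B} hold for $C^{1,1}$ roots and fail for $C^{1,a}$ roots. We do not determine the least degree in which smooth coefficients are insufficient.

\medskip
The paper is arranged as follows. Section \ref{s2} constructs an operator which is concave in the eigenvalues and the roots together. Section \ref{s3} proves the a priori estimates. Joint concavity absorbs the mixed derivatives created by the coefficients, and smooth lower barriers for the roots handle the points where roots collide. Section \ref{s4} contains the continuity arguments, and Section \ref{s5} proves Theorem \ref{E}.

\section{Preliminaries}\label{s2}

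For fixed roots, the convexity and comparison properties of $\Gamma_x$ are due to Lin \cite{LinC} when $d=n$ and to Fang--Ma \cite{FMI} in general. Treating the roots as variables, and deducing convexity from the concavity of a quotient, are ideas of \cite{FMI}. We claim no novelty for Sections \ref{s21} and \ref{s22}, but give short proofs of the exact statements we need. In these two subsections $1\le d\le n$.

\subsection{Right-Noetherian Polynomials}\label{s21}
Let $\XX_d=\{x\in\R^d:x_0\ge\dots\ge x_{d-1}\}$, and put $x_d=-\infty$. For $x\in\XX_d$ define
\[
\pi_d=1,\qquad \pi_l(y)=\int_{x_l}^y\pi_{l+1}(s)\,ds .
\]
By downward induction, $\pi_l$ is strictly increasing on $(x_{l+1},\infty)$ and positive on $(x_l,\infty)$. So $f_x=d!\,\pi_0$ is the unique monic polynomial with root sequence $x$. The map $x\mapsto f_x$ is polynomial, injective and proper. It is therefore a homeomorphism onto its image, and root functions are continuous. Inequalities between vectors are understood entrywise.

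\begin{lem}\label{quot}
On $\{(y,x):x\in\XX_d,\ y>x_{l+1}\}$, the quotient $Q_l=\pi_l/\pi_{l+1}$ is concave in $(y,x)$ and nonincreasing in $x$.
\end{lem}

\begin{proof}
We have $Q_{d-1}=y-x_{d-1}$. Let $l\le d-2$ and assume the claim for $Q_{l+1}$. For $\tau\in\R$, define $s_\tau=s_\tau(y,x)>x_{l+1}$ by $\pi_{l+1}(s_\tau)=e^\tau\pi_{l+1}(y)$. Then $\dot s=Q_{l+1}(s,x)$ and $s_0=y$. Apply the layer cake formula to $\int_{x_l}^y\pi_{l+1}(s)/\pi_{l+1}(y)\,ds$, separately for $y\ge x_l$ and $y<x_l$. In both cases it gives
\begin{equation}\label{cake}
Q_l=y-\int_{-\infty}^0\max(s_\tau,x_l)\,e^\tau d\tau-\int_0^\infty(x_l-s_\tau)_+\,e^\tau d\tau .
\end{equation}

Suppose that a curve $\sigma>x_{l+1}$ satisfies $\dot\sigma\le Q_{l+1}(\sigma,x)$ and $\sigma(0)=y$. Then $e^{-\tau}\pi_{l+1}(\sigma)$ is nonincreasing. Hence $\sigma\ge s_\tau$ for $\tau<0$ and $\sigma\le s_\tau$ for $\tau>0$. By the induction hypothesis, this applies to a convex combination of two trajectories, with $(y,x)$ the same combination of their data. It also applies to $s_\tau(y,\tilde x)$ when $\tilde x\ge x$.

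So for $\tau<0$, $s_\tau$ is convex in $(y,x)$ and nondecreasing in $x$. For $\tau>0$ it is concave and nonincreasing in $x$. Both integrands in \eqref{cake} are therefore convex, and nondecreasing in $x$.
\end{proof}

\subsection{Joint Convexity of the Cones}\label{s22}
Write $F_x$ for the polarization of $f_x$, and $\one=(1,\dots,1)$. Note that $\Gamma_{x+t\one}=\Gamma_x+t\one$.

\begin{prop}\label{conv}
The set $\{(\lambda,x)\in\R^n\times\XX_d:\lambda\in\Gamma_x\}$ is convex. Each $\Gamma_x$ is open, and $\Gamma_{\tilde x}\subset\Gamma_x$ when $\tilde x\ge x$.
\end{prop}

\begin{proof}
We induct on $n$, recording it as a superscript. For $n=1$, $\Gamma_x=(x_0,\infty)$. Let $n\ge2$. The function $F_x(\cdot,\mu)$ is the polarization in $n-1$ variables of $f^\mu=f+(\mu-y)f'/n$. For $0\le l<d$ and $y>x_{l+1}$,
\[
(f^\mu)^{(l)}=\Bigl(1-\frac ln\Bigr)f^{(l)}+\frac{\mu-y}nf^{(l+1)}=\frac{d!}n\,\pi_{l+1}\,(\phi_l+\mu),\qquad \phi_l:=(n-l)Q_l-y .
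\]
As $y\to\infty$, $Q_l=(y-x_{d-1})/(d-l)+o(1)$. So $\phi_l$ tends to $+\infty$ if $d<n$ and to $-x_{n-1}$ if $d=n$. Being concave, $\phi_l$ is nondecreasing in $y$. For $l\le d-2$ we have $\partial_yQ_l=1-Q_l/Q_{l+1}$, and $\partial_y\phi_l\ge0$ becomes
\begin{equation}\label{phiord}
\phi_l\le\phi_{l+1}\quad\text{for }y>x_{l+1}.
\end{equation}

Put $J=\R$ if $d<n$, and $J=(x_{n-1},\infty)$ if $d=n$. If $\mu\notin J$, then $f^\mu(y)\le0$ for large $y$, so no point of $\Gamma_x^n$ has last entry $\mu$. If $\mu\in J$, then $f^\mu$ has degree $d'=\min(d,n-1)$ and positive leading coefficient. For $l<d'$ set
\[
x_l'(x,\mu)=\inf\{y>x_{l+1}:\phi_l(y,x)+\mu>0\}.
\]
By Lemma \ref{quot}, $x_l'$ is convex in $(x,\mu)$, nondecreasing in $x$, and nonincreasing in $\mu$. By \eqref{phiord}, $x'\in\XX_{d'}$.

The polynomial $(f^\mu)^{(l)}$ is positive to the right of $x_l'$, and it vanishes at $x_l'$. The vanishing is clear if $x_l'>x_{l+1}$. If $x_l'=x_{l+1}$, the value is nonnegative by continuity and equals $(1-l/n)f^{(l)}(x_{l+1})\le0$. Thus $f^\mu$ is a positive multiple of $f_{x'}$.

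By induction, $\Gamma^{n-1}_{x'(x,\mu)}$ increases with $\mu$. The definition of $\Gamma_x^n$ therefore gives
\[
(\lambda',\mu)\in\Gamma_x^n\iff\mu\in J\ \text{ and }\ \lambda'\in\Gamma^{n-1}_{x'(x,\mu)} .
\]
Convexity and monotonicity now follow from the induction hypothesis and the properties of $x'$. Openness follows because $x'(x,\cdot)$ is continuous on $J$, and each point of $\Gamma^{n-1}_{x'}$ has a neighborhood in $\Gamma^{n-1}_{x'+\epsilon\one}$ for some $\epsilon>0$.
\end{proof}

Taylor expansion at $y\one$ shows that $y\one\in\Gamma_x$ exactly when $y>x_0$. Hence
\[
G(\lambda,x)=\sup\{t:\lambda-t\one\in\Gamma_x\}
\]
is finite. For fixed $x$, this is the canonical operator of Harvey--Lawson \cite{HL}. By Proposition \ref{conv}, $G$ is concave on $\R^n\times\XX_d$, symmetric and nondecreasing in $\lambda$, and nonincreasing in $x$. Also $G(\lambda+s\one,x+t\one)=G(\lambda,x)+s-t$, so $G$ is $1$-Lipschitz in each argument for the maximum norm. We have $\Gamma_x=\{G>0\}$, $\partial\Gamma_x=\{G=0\}$, and
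\begin{equation}\label{sand}
G(\lambda,x)\le\frac1n\sum_i\lambda_i-x_0,\qquad x_0\one+\Gamma_{\mathbf 0}\subset\Gamma_x\subset x_{d-1}\one+\Gamma_{\mathbf 0}.
\end{equation}
Here $\Gamma_{\mathbf 0}$ is the G\aa rding cone of $\sigma_d$. For $I\subset\{1,\dots,n\}$, let $F_I$ be the derivative of $F_x$ in the variables indexed by $I$.

\begin{lem}\label{cones}
Let $d\ge2$.
\begin{enumerate}
\item $\lambda\in\Gamma_x$ if and only if $F(\lambda)>0$ and $F_I(\lambda)\ge0$ for all $I$. In that case $F_I(\lambda)>0$ for $|I|\le d$. On $\partial\Gamma_x$ we have $F=0$.
\item $\lambda\in\Upsilon_x$ if and only if $F_I(\lambda)>0$ for $1\le|I|\le d$. In particular, $\Upsilon_x$ does not depend on $x_0$.
\item If $x_0>x_1$, then $\partial\Gamma_x\subset\Upsilon_x$.
\end{enumerate}
\end{lem}

\begin{proof}
The equivalence in (1) follows from $F(\lambda+v)=\sum_IF_I(\lambda)\prod_{i\in I}v_i$. For $|I|\le d$, the polynomial $F_I$ is nonzero and multi-affine, hence harmonic. Being nonnegative on the open set $\Gamma_x$, it is positive there. A boundary point has all $F_I\ge0$ and is not in $\Gamma_x$, so $F$ vanishes at it.

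For (2), note that $F_I(\lambda+Re_i)$ equals $F_I(\lambda)$ if $i\in I$ and $F_I(\lambda)+RF_{I\cup\{i\}}(\lambda)$ otherwise, and apply (1).

For (3), let $x^*=(x_1,x_1,x_2,\dots,x_{d-1})$. Then $F_{x^*}=F_x-f_x(x_1)>F_x$, so (1) gives $\overline{\Gamma_x}\subset\Gamma_{x^*}\subset\Upsilon_{x^*}=\Upsilon_x$.
\end{proof}

\subsection{Basic Formulas}
Suppose that $x_0>x_1$. By Lemma \ref{cones} and the implicit function theorem applied to $F_x(\lambda-G\one)=0$, the function $G$ extends smoothly to a neighborhood of $(\lambda,x)$ in $\R^n\times\R^d$. With $G_i=\partial G/\partial\lambda_i$,
\begin{equation}\label{der}
G_i>0,\quad\sum_iG_i=1,\quad G_{x_l}\le0,\quad\sum_lG_{x_l}=-1,\quad D^2_{(\lambda,x)}G\le0 .
\end{equation}
On the walls of $\XX_d$ these relations hold by continuity from the interior. Symmetry and concavity give $G_i\le G_j$ when $\lambda_i\ge\lambda_j$.

For a Hermitian matrix $A$, write $G(A,x)=G(\lambda(A),x)$ and $F(A)=F(\lambda(A))$. Then $G$ is nondecreasing in $A$, and concave in $A$ by Davis's theorem \cite{Da}. Moreover, by Weyl's inequalities,
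\begin{equation}\label{mono}
A\le A',\ \lambda(A)\in\Gamma_x\quad\Longrightarrow\quad\lambda(A')\in\Gamma_x,\ F(A)\le F(A').
\end{equation}

The next observation lets us differentiate the equation where roots collide.

\begin{lem}\label{minor}
Suppose that for all $0\le l\le d-1$,
\begin{equation}\label{K}
|x_l|\le K\ \text{ on }M,\qquad|\partial x_l|\le K\ \text{ and }\ \ddb x_l\ge-K\omega\ \text{ on }U_l .
\end{equation}
Near each $z_0\in M$ there is a smooth $\XX_d$-valued map $\underline x\le x$ with $\underline x(z_0)=x(z_0)$, $|\partial\underline x_l|\le K$, and $\ddb\underline x_l\ge-K\omega$. In particular, $x$ is Lipschitz with constant controlled by $K$.
\end{lem}

\begin{proof}
Let $l^*$ be the least $j\ge l$ with $z_0\in U_j$, and put $\underline x_l=x_{l^*}$. Since $l^*\ge l$ is nondecreasing in $l$, the map $\underline x$ is ordered and lies below $x$. It agrees with $x$ at $z_0$ by the minimality of $l^*$. The lower barriers bound all Dini derivatives of the continuous function $x_l$ from below, which gives the Lipschitz bound.
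\end{proof}

\section{A Priori Estimates}\label{s3}

Throughout this section, $f$ is strictly right-Noetherian and satisfies \eqref{K}. We absorb a given $C$-subsolution into $\chi$. By compactness, there are then $\delta,R>0$ with
\begin{equation}\label{csub}
G(\lambda(\chi)+Re_i,x)\ge2\delta\quad\text{on }M,\qquad1\le i\le n .
\end{equation}
A constant is \emph{uniform} if it depends only on $M,\omega,K,\delta,R$ and a $C^2$ bound for $\chi$.

\begin{thm}\label{est}
Let $u$ be a smooth solution with $\sup_Mu=0$. Then $|u|+|\partial u|+|\partial\bar\partial u|\le C$ for a uniform constant $C$. All higher derivatives of $u$ are bounded in terms of the uniform data, a positive lower bound for $x_0-x_1$, and bounds for the derivatives of $\chi$ and the $a_k$.
\end{thm}

Put $X=\chi_u$. We compute in a unitary frame in which $X$ is diagonal at the given point, with $\lambda_1\ge\dots\ge\lambda_n$. Thus $G_1\le\dots\le G_n$. The linearized operator is $L=\sum_kG_k\nabla_{\bar k}\nabla_k$, where $\nabla$ is the Chern connection.

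The vector $(\chi_{k\bar k})$ is a convex combination of permutations of $\lambda(\chi)$, by the Schur--Horn theorem. So \eqref{csub} gives $G((\chi_{k\bar k})+Re_1,x)\ge2\delta$. Since $G(\lambda,x)=0$, concavity and monotonicity yield, respectively,
\begin{gather}
Lu\le-2\delta+RG_1,\label{Lu}\\
\lambda_1\le\chi_{1\bar1}+R\quad\text{wherever }\ddb u\ge-\delta\omega.\label{contact}
\end{gather}

\subsection{The $C^0$ Estimate}
We follow B\l ocki \cite{Bl} and Sz\'ekelyhidi \cite{Sz}. By \eqref{sand}, $\tr_\omega X\ge-nK$. The weak Harnack inequality and a covering argument then bound $\int_M|u|^q\omega^n$ for some $q>0$.

On a coordinate unit ball centered at a minimum point of $u$, put $v=u+\epsilon|z|^2$, where $\epsilon\ddb|z|^2\le\delta\omega$. Let $S$ be the set where $v$ has a supporting plane from below of slope less than $\epsilon/2$. The Alexandroff--Bakelman--Pucci principle gives $\int_S\det D^2v\ge c\epsilon^{2n}$. On $S$ we have $D^2v\ge0$, so \eqref{contact} bounds $\Delta v$ and hence $\det D^2v$. Thus $|S|$ has a uniform positive lower bound. Since $u\le\inf u+\epsilon/2$ on $S$, the integral bound controls $\inf u$.

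\subsection{The $C^2$ Estimate}
The test function and the division into cases come from Hou--Ma--Wu \cite{HMW} and Sz\'ekelyhidi \cite{Sz}. The variable coefficients are handled in Step 1.

\begin{prop}\label{C2}
With $N=1+\sup_M|\partial u|^2$, we have $|\partial\bar\partial u|\le CN$ for a uniform $C$.
\end{prop}

\begin{proof}
Let $\varphi(t)=-\frac14\log(1-\frac t{2N})$. On $[0,N]$ it satisfies $\frac1{8N}\le\varphi'\le\frac1{4N}$ and $\varphi''=4\varphi'^2$. Let $\eta=e^{-Au}\ge1$, with $A$ to be chosen, and consider
\[
\Theta=\log\lambda_1+\varphi(|\partial u|^2)+\eta .
\]
The trace of $X$ is bounded below, so it suffices to prove $\lambda_1\le CN$ at a maximum point $z_0$ of $\Theta$. We may assume $\lambda_1\ge1$ there, and then $|\lambda_k|\le C\lambda_1$. Until $A$ and $\epsilon$ are fixed below, the constants depend on neither.

\smallskip
\emph{Step 1: differentiating the equation.} Take $\underline x$ from Lemma \ref{minor}. As $G$ is nonincreasing in the roots, the smooth function $G(X,\underline x)$ is nonnegative near $z_0$ and vanishes at $z_0$. Its gradient is therefore zero at $z_0$, and \eqref{der} gives
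\begin{equation}\label{d1}
\Bigl|\sum_kG_k\nabla_jX_{k\bar k}\Bigr|\le C\quad\text{for all }j.
\end{equation}
Its complex Hessian is nonnegative at $z_0$. Put $\zeta=((\nabla_1X_{k\bar k})_k,(\nabla_1\underline x_l)_l)\in\mathbb C^{n+d}$. The second derivative formula for functions of eigenvalues gives
\[
0\le\sum_kG_k\nabla_{\bar1}\nabla_1X_{k\bar k}+\sum_lG_{x_l}(\underline x_l)_{1\bar1}+D^2G(\zeta,\bar\zeta)+\sum_{i\ne j}\frac{G_i-G_j}{\lambda_i-\lambda_j}|\nabla_1X_{i\bar j}|^2,
\]
where the quotients are read as limits at equal eigenvalues. By \eqref{der}, the second term is at most $K$. The third term contains all mixed derivatives in $\lambda$ and $x$, and it is nonpositive. Every summand of the last term is nonpositive as well. Hence
\begin{equation}\label{d2}
\sum_kG_k\nabla_{\bar1}\nabla_1X_{k\bar k}\ge\sum_{k>1}\frac{G_k-G_1}{\lambda_1-\lambda_k}|\nabla_1X_{k\bar1}|^2-K .
\end{equation}

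\smallskip
\emph{Step 2: the largest eigenvalue.} The form $v=\ddb u$ is closed, so $\nabla_kv_{i\bar j}-\nabla_iv_{k\bar j}=-T_{ki}^rv_{r\bar j}$, where $T$ is the torsion. Together with the Ricci identity, this gives at $z_0$
\begin{align}
\nabla_1X_{k\bar j}&=\nabla_kX_{1\bar j}+O(\lambda_1),\label{c1}\\
\nabla_{\bar k}\nabla_kX_{1\bar1}&=\nabla_{\bar1}\nabla_1X_{k\bar k}+O\Bigl(\sum_j|\nabla_kX_{1\bar j}|\Bigr)+O(\lambda_1),\label{c2}\\
\nabla_{\bar k}\nabla_ku_j&=\nabla_jX_{k\bar k}+O(|\lambda_k|+\sqrt N).\label{c3}
\end{align}

Extend the frame by radial parallel transport. Let $\tilde\lambda_1$ be the largest eigenvalue of $X-\operatorname{diag}(0,1,\dots,1)$. It is smooth near $z_0$, lies below $\lambda_1$, and equals $\lambda_1$ at $z_0$. So we may replace $\lambda_1$ by $\tilde\lambda_1$ in $\Theta$. At $z_0$ we have $\nabla_k\tilde\lambda_1=\nabla_kX_{1\bar1}=:\lambda_1Y_k$ and
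\[
\nabla_{\bar k}\nabla_k\tilde\lambda_1\ge\nabla_{\bar k}\nabla_kX_{1\bar1}+\sum_{j>1}\frac{|\nabla_kX_{1\bar j}|^2}{\lambda_1-\lambda_j+1}-C .
\]
The denominators are at most $C\lambda_1$. The last sum therefore absorbs the terms with $j>1$ in \eqref{c2}, at the cost of $C\lambda_1$. By \eqref{d2},
\[
L\log\tilde\lambda_1\ge\frac1{\lambda_1}\sum_{k>1}\frac{G_k-G_1}{\lambda_1-\lambda_k}|\nabla_1X_{k\bar1}|^2-\sum_kG_k(|Y_k|^2+C|Y_k|)-C .
\]

Let $0<\epsilon<\frac12$. Put $I=\emptyset$ if $\lambda_n<-\epsilon\lambda_1$, and $I=\{k:\epsilon G_k>G_1\}$ otherwise. For $k\in I$,
\[
\frac{G_k-G_1}{\lambda_1-\lambda_k}\ge\frac{(1-2\epsilon)G_k}{\lambda_1},\qquad\frac{|\nabla_1X_{k\bar1}|^2}{\lambda_1^2}\ge|Y_k|^2-C|Y_k|,
\]
the second inequality by \eqref{c1}. Set $\epsilon_k=2\epsilon$ for $k\in I$ and $\epsilon_k=1$ otherwise. Then
\begin{equation}\label{e1}
L\log\tilde\lambda_1\ge-\sum_kG_k(\epsilon_k|Y_k|^2+C|Y_k|)-C .
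\end{equation}

\smallskip
\emph{Step 3: the maximum principle.} By \eqref{d1} and \eqref{c3}, $L|\partial u|^2\ge\frac12\sum_kG_k\lambda_k^2-CN$. Write $Z_k=\varphi'\nabla_k|\partial u|^2$. Using also \eqref{Lu},
\begin{equation}\label{e2}
L(\varphi+\eta)\ge\sum_kG_k\Bigl(4|Z_k|^2+\frac{\lambda_k^2}{16N}+A^2\eta|u_k|^2\Bigr)+A\eta(2\delta-RG_1)-C .
\end{equation}
At the critical point, $Y_k=A\eta u_k-Z_k$. Consequently
\[
\epsilon_k|Y_k|^2+C|Y_k|\le4|Z_k|^2+\bigl(2\epsilon_k\eta+\tfrac12\bigr)A^2\eta|u_k|^2+C'\eta .
\]
Adding \eqref{e1} and \eqref{e2}, we obtain
\[
0\ge\frac1{16N}\sum_kG_k\lambda_k^2+(2\delta A-C_1)\eta-AR\eta G_1+A^2\eta\sum_kG_k\bigl(\tfrac12-2\epsilon_k\eta\bigr)|u_k|^2 .
\]
Choose $A=C_1/(2\delta)$ and then $\epsilon=1/(8\sup\eta)$. By the $C^0$ estimate, $\epsilon$ has a uniform lower bound. The terms with $k\in I$ in the last sum are now nonnegative. Since $1\notin I$,
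\[
\sum_kG_k\lambda_k^2\le CN^2\sum_{k\notin I}G_k .
\]
If $\lambda_n<-\epsilon\lambda_1$, the left side is at least $\epsilon^2\lambda_1^2/n$, because $G_n\ge1/n$, and the right side is $CN^2$. Otherwise the left side is at least $G_1\lambda_1^2$, and the right side is at most $CN^2nG_1/\epsilon$. In both cases $\lambda_1\le CN$.
\end{proof}

\subsection{The $C^1$ Estimate}
We use the Liouville theorem of Dinew--Ko\l odziej \cite{DK} in the form given by Sz\'ekelyhidi \cite[Theorem 20]{Sz}. Let $v$ be a bounded Lipschitz function on $\mathbb C^n$. Suppose that $\lambda(h_{i\bar j})\in\overline{\Gamma_{\mathbf 0}}$ wherever a $C^2$ function $h$ touches $v$ from above, and $\lambda(h_{i\bar j})\notin\Gamma_{\mathbf 0}$ wherever $h$ touches $v$ from below. Then $v$ is constant.

Suppose that solutions $u_j$, with common uniform data, have $N_j=\sup|\partial u_j|\to\infty$. Take coordinates centered at a point where the supremum is attained, with $\omega$ Euclidean at the center, and put $v_j(z)=u_j(z/N_j)$. The functions $v_j$ and their gradients are bounded, and Proposition \ref{C2} bounds their Laplacians. A subsequence converges in $C^1_{\mathrm{loc}}$ to a bounded Lipschitz function $v$ with $\partial v(0)\neq0$.

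By \eqref{sand}, the eigenvalues of the $j$-th solution lie in $-K\one+\overline{\Gamma_{\mathbf 0}}$ and outside $K\one+\Gamma_{\mathbf 0}$. After division by $N_j^2$, these conditions pass to the limit in the viscosity sense. So $v$ contradicts the Liouville theorem. This proves the first assertion of Theorem \ref{est}.

\subsection{Higher Order Estimates}
If $x_0-x_1$ has a positive lower bound, then $(\lambda,x)$ stays in a compact set on which $G_i\ge\kappa>0$. Define
\[
G^*(B,x)=\inf_A\bigl(\tr BA-G(A,x)\bigr),\qquad H(A,x)=\inf_{\kappa I\le B\le I}\bigl(\tr BA-G^*(B,x)\bigr).
\]
The function $H$ is concave and uniformly elliptic in $A$, and $1$-Lipschitz in $x$. It agrees with $G$ wherever $\kappa I\le\partial G/\partial A\le I$, in particular along the solution.

In a local unitary frame, $H(\chi_u,x(z))=0$ is thus a concave, uniformly elliptic equation for the real Hessian of $u$; compare \cite{TWWY}. It depends on $z$ in a Lipschitz way by Lemma \ref{minor}. The Evans--Krylov theorem and Caffarelli's Schauder estimate \cite[Theorems 6.6 and 8.1]{CC} give a $C^{2,\alpha}$ bound for some $\alpha>0$. The polynomial equation $F(\chi_u)=0$ has smooth coefficients and is uniformly elliptic along $u$. Differentiating it and applying the linear Schauder estimates completes the proof of Theorem \ref{est}.

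\section{Continuity Path and the Solvability}\label{s4}

\begin{lem}\label{uniq}
If $f$ is strictly right-Noetherian, any two solutions differ by a constant. This does not require \eqref{R}.
\end{lem}

\begin{proof}
Let $u,v$ be solutions and let $L$ be the linearization of $G$ at $u$. Concavity gives $L(v-u)\ge0$, and the strong maximum principle applies.
\end{proof}

For a positive function $\psi$, the polynomial $f-\psi$ is strictly right-Noetherian, with the same $x_1,\dots,x_{d-1}$ as $f$. By Lemma \ref{cones}, the two polynomials have the same $C$-subsolutions. The solutions for $f-\psi$ are exactly the strict subsolutions for $f$ with $F(\chi_u)=\psi$.

We will use the following uniformity. Assume \eqref{R}, fix a $C$-subsolution, and let $\psi$ range over a set of positive functions bounded in every $C^k$. Suppose that either $\psi$ has a common positive lower bound, or $f$ is strictly right-Noetherian. By compactness, the largest root of $f-\psi$ stays a definite distance above $x_1$, and $f'$ has a positive lower bound at that root. So the root is bounded in $C^2$, and \eqref{K} holds with one $K$. Replacing this root by a constant upper bound shows that \eqref{csub} holds with one pair $\delta,R$. Theorem \ref{est} therefore applies to the whole family.

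\begin{proof}[Proof of Theorem \ref{A}]
Let $\underline u$ be a strict subsolution and $\psi_0=F(\chi_{\underline u})$. For $t\in[0,1]$, we seek a strict subsolution $u_t$ and a constant $b_t$ with
\[
F(\chi_{u_t})=e^{b_t}\psi^t\psi_0^{1-t}.
\]
At $t=0$ take $(\underline u,0)$. The linearization of the logarithm of this equation is $(v,b)\mapsto F^{-1}F^{i\bar j}v_{i\bar j}-b$. As a map from $C^{2,\alpha}/\R\times\R$ to $C^\alpha$, it has index zero and is injective by the maximum principle. So the set of solvable $t$ is open.

Applying \eqref{mono} at the extrema of $u_t-\underline u$ gives $|b_t|\le\sup|\log(\psi/\psi_0)|$. Since $\underline u$ is a $C$-subsolution, Theorem \ref{est} shows that the set of solvable $t$ is closed. The same comparison proves that $b$ is unique, and Lemma \ref{uniq} then applies to $f-e^b\psi$.
\end{proof}

To reach the equation $F=0$ we move the background form, as in \cite{FMS}.

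\begin{prop}\label{shift}
Let $f$ be strictly right-Noetherian and satisfy \eqref{R}. Suppose that $\chi$ admits a $C$-subsolution but no strict subsolution. For every Hermitian form $\omega'$ there is $s_0\ge0$ such that $\chi+s_0\omega'$ admits a solution. If $\omega'=\omega$, then $s_0=-\beta$.
\end{prop}

\begin{proof}
The numbers $s$ for which $\chi+s\omega'$ admits a strict subsolution form an open half-line $(s_0,\infty)$, and $s_0\ge0$. For $\omega'=\omega$, the definition of the slope gives $s_0=-\beta$.

For $s_0<s\le s_0+1$, Theorem \ref{A} provides $u_s$ with $\sup u_s=0$ and $F(\chi_{u_s}+s\omega')=e^{b_s}$. At a maximum of $u_s-u_{s_0+1}$, \eqref{mono} gives $b_s\le b_{s_0+1}$. The given $C$-subsolution serves for all these equations, since $s\ge0$. By Theorem \ref{est}, a subsequence converges smoothly as $s\downarrow s_0$. The limit satisfies $\lambda(\chi_u+s_0\omega')\in\overline{\Gamma_x}$, with $F$ equal to a nonnegative constant. The constant is zero, because there is no strict subsolution at $s_0$.
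\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A solution is a $C$-subsolution by Lemma \ref{cones}, so (1) implies (3). Assume (3). A subsolution gives $\beta\ge0$. If $w$ is a supersolution and $v$ were a strict subsolution, \eqref{mono} would fail at a maximum of $v-w$. So $\beta\le0$, and (2) holds. Finally, $\beta=0$ excludes strict subsolutions, so (2) implies (1) by Proposition \ref{shift}. Uniqueness is Lemma \ref{uniq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $\omega'$ be K\"ahler. By Stokes' theorem, $\mathcal I(s)=\int_MP(\chi_u+s\omega')$ does not depend on $u$. This proves necessity. Conversely, suppose that $\mathcal I(0)=0$, so that no strict subsolution exists. Compute $\mathcal I$ with a $C$-subsolution. Since $F_i>0$ on $\Upsilon_x$, we get $\mathcal I'(s)>0$ for $s\ge0$. Proposition \ref{shift} gives a solution at some $s_0\ge0$. Then $\mathcal I(s_0)=0$, so $s_0=0$.
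\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
For $0<\epsilon\le1$, let $y_\epsilon(x)>x_0$ be the largest root of $f_x-\epsilon$. It is a simple root, so $y_\epsilon$ is smooth. On $\{y>x_0\}$, the product $f_x=d!\,Q_0\cdots Q_{d-1}$ is log-concave in $(y,x)$ and nonincreasing in $x$, by Lemma \ref{quot}. So $y_\epsilon$ is convex and nondecreasing on $\XX_d$. Its partial derivatives sum to $1$, by translation invariance.

With $\underline x$ as in Lemma \ref{minor}, $y_\epsilon(\underline x)$ touches the smooth function $y_\epsilon(x)$ from below at $z_0$. It follows that $f-\epsilon$ satisfies \eqref{K} with a constant independent of $\epsilon$.

Since $f_x(y)\ge(y-x_0)^d$ for $y\ge x_0$, we have $y_\epsilon\le x_0+\epsilon^{1/d}$. The slope $\beta_\epsilon$ of $f-\epsilon$ therefore lies in $[-\epsilon^{1/d},0]$. Proposition \ref{shift} gives solutions $u_\epsilon$ for $f-\epsilon$ with background $\chi-\beta_\epsilon\omega$, and we normalize $\sup u_\epsilon=0$. The first part of Theorem \ref{est} bounds $u_\epsilon$ and $\partial\bar\partial u_\epsilon$ independently of $\epsilon$.

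A subsequence converges uniformly to a viscosity solution $u$ of $G(\chi_u,x)=0$ with $\ddb u\in L^\infty$. This function belongs to $W^{2,q}$ for all $q<\infty$. Hence it is twice differentiable, and satisfies the equation, almost everywhere.
\end{proof}

\section{An Equation without Smooth Solutions}\label{s5}

Let $(z,w)\in\mathbb C^p\times\mathbb C^m$, $s=|z|^2$, and $t=|w|^2$. We build a barrier on a cusp-shaped region which forces a solution to grow like $|z|^{2\gamma}$ with $\gamma<1$. The use of an anisotropic scaling follows the examples of Wang \cite{Wa} and Pli\'s \cite{Pl} for Monge--Amp\`ere equations. In contrast with their degenerate examples, our equation forces $\chi_u^n\ge e^b\psi\,\omega^n>0$, and the coefficient responsible for the singularity is a polynomial near the origin.

\subsection{The Barrier}
Put $q(\xi)=(1-\xi+\xi^2)^{1/8}$. We have $1-q\sim\xi/8$ at $0$ and $q=O(\xi^{1/4})$ at infinity. Hence
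\[
\gamma\int_0^\infty(1-q)\xi^{-\gamma-1}d\xi\longrightarrow+\infty\quad\text{as }\gamma\uparrow1 .
\]
Fix a rational $\gamma\in(\frac34,1)$ for which this quantity exceeds $4$ and $2\gamma>1+a$. Fix an integer $k$ such that $k(\gamma-\frac14)$ is a positive integer and $2\gamma-2/k\ge1+a$. Put $\alpha=k\gamma$, so that $1<\alpha<k$. Next choose $\xi_1\in(0,\frac12)$ small, and then $\theta\in(q(\xi_1),1)$ close to $1$, so that
\[
A:=(\theta-1)\xi_1^{-\gamma}+\gamma\int_{\xi_1}^\infty(1-q)\xi^{-\gamma-1}d\xi>4 .
\]
Define $h$ on $[\xi_1,\infty)$ by $\xi h'=\gamma(h-q)$ and $h(\xi_1)=\theta$. Since $(\xi^{-\gamma}h)'=-\gamma q\xi^{-\gamma-1}$, the function $\xi^{-\gamma}h$ decreases to $A$.

\begin{lem}\label{ode}
The function $\ell=\xi h'/h$ satisfies $\ell>0$ and $\ell'>0$.
\end{lem}

\begin{proof}
We have $\ell=\gamma(1-q/h)$ and $\xi\ell'=\gamma(q/h)(\ell-\xi q'/q)$. So it suffices to show $\ell>\max(0,\xi q'/q)$.

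On $[\xi_1,\frac12]$ we have $q'\le0$, so $\xi(h-q)'\ge\gamma(h-q)$. Thus $h-q$ stays positive, and $\ell>0\ge\xi q'/q$.

For $\xi\ge\frac12$ we have $q\le3^{1/8}\xi^{1/4}\le2\xi^\gamma\le h/2$. Therefore
\[
\ell\ge\frac\gamma2>\frac38\ge\frac{2\xi^2-\xi}{8(1-\xi+\xi^2)}=\frac{\xi q'}q .\qedhere
\]
\end{proof}

Define
\[
g(s,t)=\alpha\,t^{k(\gamma-1/4)-1}\,(t^{2k}-st^k+s^2)^{1/8}.
\]
For $t>0$, this equals $\alpha t^{\alpha-1}q(s/t^k)$. If $8\mid m$, then $g^m$ is a nonnegative polynomial.

On $\Omega=\{s>0,\ s\ge\xi_1t^k\}$, let $V=t^\alpha h(s/t^k)$. The equation for $h$ says that $V_t=g$. Thus $V=As^\gamma+\int_0^tg(s,\tau)\,d\tau$, and $V$ is smooth up to $t=0$. Choose $\epsilon>0$ with $\theta':=(1+\epsilon)\theta+\epsilon\xi_1^{\gamma-1/k}<1$, and set
\[
W=(1+\epsilon)V+\epsilon\,t\,s^{\gamma-1/k}.
\]
This function satisfies
\begin{equation}\label{W}
W(r^ks,rt)=r^\alpha W(s,t),\qquad W(\xi_1t^k,t)=\theta't^\alpha,\qquad W(s,0)=(1+\epsilon)As^\gamma .
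\end{equation}
None of the choices so far involves $p$ or $m$.

\begin{lem}\label{bar}
There is a multiple $m$ of $8$ with $\alpha^{-1/m}\ge\theta'$ and the following property. For every $p>m(\alpha-1)/(k-\alpha)$ there is $s_0\in(0,\frac12]$ such that, on $\Omega_0=\Omega\cap\{s\le s_0\}$, we have $t\le\frac12$, the complex Hessian $H$ of $W$ is positive definite, and
\[
\sigma_n(H)-g^m\sigma_p(H)\ge2 .
\]
\end{lem}

\begin{proof}
After unitary changes of $z$ and of $w$, the matrix $H$ has the diagonal blocks
\[
W_sI_{p-1},\qquad W_tI_{m-1},\qquad B=\begin{pmatrix}W_s+sW_{ss}&\sqrt{st}\,W_{st}\\ \sqrt{st}\,W_{st}&W_t+tW_{tt}\end{pmatrix}.
\]
For $t>0$, $B$ is congruent to the Hessian of $W$ in $(\log s,\log t)$. In these variables, Lemma \ref{ode} shows that the Hessian of $\log V$ is a positive multiple of $(d\log s-k\,d\log t)^2$. The differential of $\log V$ is independent of this linear form, so $V$ has positive definite Hessian. Also $V_s,V_t>0$, and $ts^{\gamma-1/k}$ is plurisubharmonic. Thus $H>0$ for $t>0$. At $t=0$, $H$ is diagonal with positive entries.

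Put $r=s^{1/k}$. The slice $\{s=1\}$ of $\Omega$ is compact in the $(s,t)$-plane. By homogeneity, $\det B/B_{11}\ge\kappa W_t$ on $\Omega$, with $\kappa>0$ independent of $p$ and $m$. Let $H_z$ be the $p\times p$ block of $H$ in the $z$ variables. Then
\[
\frac{\det H}{\det H_z}\ge\kappa W_t^m,\qquad W_t\ge(1+\epsilon)g,\qquad W_t\ge\epsilon r^{\alpha-1}.
\]
Choose $m$ with $8\mid m$, $\alpha^{-1/m}\ge\theta'$, and $\kappa(1+\epsilon)^m\ge4$. Averaging the two resulting lower bounds gives
\[
\det H\ge\bigl(2g^m+\tfrac12\kappa\epsilon^mr^{m(\alpha-1)}\bigr)\det H_z .
\]

The eigenvalues of $H_z$ are comparable to $r^{\alpha-k}$, and the remaining diagonal entries of $H$ are $O(r^{\alpha-1})$. By Hadamard's inequality, every other principal $p\times p$ minor is $O(r^{k-1})\det H_z$ as $r\to0$. So $\sigma_p(H)\le2\det H_z$ for small $r$, and then
\[
\sigma_n(H)-g^m\sigma_p(H)\ge c_1\,r^{m(\alpha-1)-p(k-\alpha)}
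\]
with $c_1>0$. The exponent is negative, so a small $s_0$ works.
\end{proof}

\subsection{Proof of Theorem \ref{E}}
Take $m,p,s_0$ from Lemma \ref{bar}. Regard $(z,w)$ as affine coordinates on $M=\mathbb P^p\times\mathbb P^m$. Below, ``invariant'' refers to the action of $U(p)\times U(m)$. By modifying the radial potentials of multiples of the Fubini--Study forms, choose an invariant K\"ahler form $\omega=\chi$ equal to $\ddb(s+t)$ on $\{s,t\le1\}$.

Let $\zeta\ge0$ be an invariant cutoff function, equal to $1$ on $\{s,t\le\frac12\}$ and supported in $\{s,t<1\}$. Put $c=(\delta\zeta g)^m$, which is smooth. Here $\delta>0$ is so small that
\begin{equation}\label{delta}
\binom np\sup_Mc+\delta^n<1,\qquad\delta W\le\frac{s_0}2\ \text{ on }\Omega\cap\{s=s_0\}.
\end{equation}
The open set $E=\{s<\xi_1t^k,\ s+t<s_0/2\}$ is nonempty, invariant, and disjoint from $\Omega$. Choose a smooth invariant $\psi>0$ with $\psi=\delta^n$ outside $E$ and $\int_M\psi\,\omega^n\ge\int_M\omega^n$.

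\smallskip
\emph{Proof of (1).} The polynomial $f=y^n-\binom npc\,y^p$ has polarization $F=\sigma_n-c\,\sigma_p$ and root functions
\[
x_l=\binom{n-l}m^{1/m}\delta\zeta g .
\]
These are nonincreasing in $l$, so $f$ is right-Noetherian. The cone $\Gamma_x$ is $\{\lambda>0:F(\lambda)>0\}$. Indeed, it lies in the positive orthant by \eqref{sand}, and there $F/\sigma_n=1-c\,\sigma_m(1/\lambda)$ is nondecreasing. By \eqref{delta}, $F(\omega)>\delta^n$, so $0$ is a strict subsolution.

The function $g$ is smooth off the origin. With the Lipschitz function $\rho=|z|+|w|^k$, homogeneity gives $|D^ig|\le C\rho^{2\gamma-2/k-i}\le C\rho^{1+a-i}$ near the origin, for $i\le2$. Compare $Dg$ at two points, using the bound on $D^2g$ if their distance is small relative to $\rho$, and the bound on $Dg$ otherwise. This shows $g\in C^{1,a}$.

\smallskip
\emph{Proof of (2).} Suppose that a smooth $u$ satisfies $F(\chi_u)=e^b\psi$. At a minimum of $u$ we have $\chi_u\ge\omega$, so $\lambda(\chi_u)\in\Gamma_x$ there. Since $F$ vanishes on $\partial\Gamma_x$ and $M$ is connected, this holds everywhere. In particular $\chi_u>0$, and integration gives $e^b\le1$. By Lemma \ref{uniq}, $u$ is invariant.

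On $\{s,t\le1\}$, set $U=s+t+u-u(0)$. This function is invariant and plurisubharmonic. It is therefore nondecreasing in $s$ and in $t$, and $U\ge0$. We show that $U\ge\delta W$ on $\partial\Omega_0$.

First consider the part $s=s_0$. At a minimum point $\mathbf p$ of $u$, \eqref{mono} gives $\psi\ge F(\omega)>\delta^n$, so $\mathbf p\in E$. As $U(\mathbf p)\ge0$, we get $\min u-u(0)\ge-s_0/2$. Hence $U(s_0,t)\ge s_0/2\ge\delta W$ on this part, by \eqref{delta}.

Next consider the part $s=\xi_1t^k$. Let $H$ now denote the complex Hessian of $U$, with diagonal blocks $H_z$ and $H_w$. Fischer's inequality and the equation give
\[
\det H_z\det H_w\ge\det H>c\,\sigma_p(H)\ge c\det H_z .
\]
Thus $\det H_w\ge c$. On $\{s=0,\ 0<t\le\frac12\}$, this reads
\[
\frac{t^{1-m}}m\,\frac d{dt}(tU_t)^m\ge\delta^m\alpha^mt^{m(\alpha-1)} .
\]
Integrating from $t=0$ gives $tU_t\ge\delta\alpha^{1-1/m}t^\alpha$, and a second integration gives $U(0,t)\ge\delta\alpha^{-1/m}t^\alpha$. So $U(s,t)\ge U(0,t)\ge\delta\theta't^\alpha$, which equals $\delta W$ on this part of the boundary by \eqref{W}. At the origin both functions vanish.

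At an interior minimum of $U-\delta W$ in $\Omega_0\subset\mathbb C^n$, Lemma \ref{bar} and \eqref{mono} would give $e^b\psi\ge2\delta^n$. But $e^b\psi\le\delta^n$ on $\Omega_0$. Therefore $U\ge\delta W$ throughout $\Omega_0$, and in particular
\[
U(z,0)\ge\delta A|z|^{2\gamma}\quad\text{for }|z|^2\le s_0 .
\]
On the other hand, $U(\cdot,0)$ is smooth, even, and zero at the origin, so it is $O(|z|^2)$. Since $\gamma<1$, this is a contradiction.

\smallskip
\emph{Proof of (3).} For every $b$, the polynomial $f-e^b\psi$ is strictly right-Noetherian, and $0$ is a $C$-subsolution for it. Its slope is $\sup_u\min_MG(\chi_u,\cdot)$, evaluated at its root functions. This depends continuously on $b$, because $G$ is $1$-Lipschitz in the roots.

For very negative $b$ the slope is positive, since $0$ is then a strict subsolution. For $b=0$ it is nonpositive, since a strict subsolution would give $\int_M\psi\,\omega^n<\int_M\omega^n$. So the slope vanishes for some $b$. \qed

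\end{document}
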